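\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,enumitem,geometry}

\newcommand{\W}{\mathbb{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\st}[1]{\llbracket #1\rrbracket}
\newcommand{\ea}{\mathrm{EA}}
\newcommand{\pa}{\mathrm{PA}}
\newcommand{\aca}{\mathrm{ACA}}
\newcommand{\is}{\mathrm{I}\Sigma}
\newcommand{\ewd}{\mathrm{EWD}}
\newcommand{\glp}{\mathrm{GLP}}
\newcommand{\ocon}{1\textnormal{-}\mathrm{Con}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{Worm Battles and the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The principle $\ewd^\Lambda$ says that every worm with letters below $\Lambda$ dies.
Fern\'andez-Duque, Joosten, Pakhomov, Papafilippou and Weiermann proved that, over
elementary arithmetic, $\ewd^{n+1}$ is equivalent to the $1$-consistency of $\is_n$ and
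$\ewd^{\omega2}$ to the $1$-consistency of $\aca$. We give one short proof of both
equivalences. It works directly with the rules of the battle, by a Gentzen-style jump in
one direction and by the pigeonhole principle in the other. It needs no provability logic,
reduction property, ordinal assignment or Hardy hierarchy.
\end{abstract}

\section{Introduction}

A finite combinatorial process may terminate for reasons that a given formal theory cannot
supply. When its termination is equivalent to the $1$-consistency of the theory, the
process measures that theory exactly. One of the simplest examples is Beklemishev's
\emph{Every Worm Dies} principle \cite{Bek05,Bek06}, which does this for Peano arithmetic
($\pa$). A worm is a finite word of natural numbers. At each step of a battle its first
letter is lowered and an initial segment is copied, and the principle says that the word
eventually vanishes. Beklemishev derived it from the provability logic $\glp$, and Carlucci
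\cite{Car05} related it to hydra games.

Fern\'andez-Duque, Joosten, Pakhomov, Papafilippou and Weiermann \cite{FJPPW}, continuing
Papafilippou's thesis \cite{Pap20}, studied the principles $\ewd^\Lambda$ in which the
letters are the ordinals below $\Lambda$. They showed that, over elementary arithmetic
($\ea$), the choice $\Lambda=n+1$ gives the $1$-consistency of $\is_n$ and the choice
$\Lambda=\omega2=\omega+\omega$ gives that of $\aca$.\footnote{The introduction of
\cite{FJPPW} has $\omega^2$. The theorem stated and proved there is for $\omega2$.}
Their proof, the only one we know of, reads worms as iterated reflection principles. It
uses the soundness of a transfinite version of $\glp$, the conservation theorems of
Beklemishev and Pakhomov \cite{BP19}, and arguments by L\"ob's theorem. To derive
$\ewd^{n+1}$ from the $1$-consistency of $\is_n$, it also passes through the fast-growing
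hierarchy and compares three Hardy hierarchies.

We prove both equivalences without these tools. The results we import are cut elimination
for predicate logic and the routine translation of $\aca$ into the theory of compositional
truth. The main observation is that the two rules of the battle already do the
proof-theoretic work. The rule for a successor letter makes $x+1$ copies of a worm, so any
$x$ numbers miss the lifetime of one of the copies. By moving into that copy we control the
witnesses of $x$ existential sentences, and so one level of letters pays for one quantifier.
The rule for $\omega$ turns it into the letter $x$, which pays for all arithmetical
sentences with code below $x$. Hence $\omega$ pays for a truth predicate.

The methods have a history. Large sets go back to Ketonen and Solovay \cite{KS81}. Thinning
an ordinal-large set by pigeonhole so as to approximate Turing jumps or satisfaction classes
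is the method of Kotlarski and Ratajczyk \cite{KR90}, Sommer \cite{Som95}, and Avigad and
Sommer \cite{AS97,AS99}. This is the work closest to ours, and
Lemmas~\ref{lem:thin} and~\ref{lem:close} are its analogues for worms. Evaluating a proof
along a fast-growing sequence is akin to Kripke's fulfilment \cite{Qui80}. The jump in
Section~\ref{sec:up} is Gentzen's \cite{Gen43}, with the saving of one quantifier familiar
from the analysis of $\is_n$ (see \cite{Som95}). Padding a worm with $1$s, and
Lemma~\ref{lem:basic}(iii), come from Beklemishev \cite{Bek05} and are also used in
\cite{FJPPW}. Our contribution is to run these arguments on the worms themselves, where the
bounds in the two directions match without any translation into ordinals.

\section{Preliminaries}

Let $\LL$ be the language with $0,S,+,\cdot,\exp,<$ and $=$. The theory $\ea$ consists of
universal axioms for these symbols and $\Delta_0$-induction, and $\is_n$ adds
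$\Sigma_n$-induction. Put $2_0:=1$ and $2_{x+1}:=2^{2_x}$. The theory $\ea^+$ adds to $\ea$
that $2_x$ is total. It has induction for formulas whose quantifiers are bounded by terms
that may involve this function. By $\ocon(U)$ we mean the sentence saying that every
$\Sigma_1$-sentence provable in $U$ is true. We use a standard coding of syntax, in which the
code of an expression bounds its length and the codes of its parts.

The second order theory $\aca$ has arithmetical comprehension and induction for all
formulas. The theory $\pa(\T)$, also called $\mathsf{CT}$, extends $\ea$ by a unary predicate
$\T$, induction for all $\LL(\T)$-formulas, and the compositional axioms. These say that
$\T$ holds only of $\LL$-sentences, is correct on atomic sentences, commutes with the
connectives, and satisfies
\begin{equation}\label{eq:Q}
u\text{ codes an $\LL$-sentence }\exists z\,\varphi(z)\ \to\
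\big(\T(u)\leftrightarrow\exists z\,\T(\ulcorner\varphi(\dot z)\urcorner)\big).
\end{equation}
In \cite{FJPPW}, $\pa(\T)$ is presented by reflection axioms. As recalled there, the two
presentations are equivalent provably in $\ea^+$ (see \cite[\S8.3]{BP19}). The
$1$-consistency of either implies $\ea^+$, so the choice does not affect $\ocon(\pa(\T))$.

We build formulas from literals by $\wedge,\vee,\forall,\exists$, and define negation by De
Morgan's laws. In the \emph{Tait calculus} a sequent is a finite set of formulas, read as a
disjunction. An initial sequent contains a literal and its negation, and apart from cut there
is just the usual introduction rule for each of $\wedge,\vee,\forall,\exists$. We use the
following two textbook results.

\begin{theorem}[Gentzen; see {\cite[\S V.5]{HP93}}]\label{thm:cut}
Provably in $\ea^+$, every sequent derivable in pure predicate logic has a cut-free
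derivation.
\end{theorem}

\begin{theorem}[see {\cite[\S8.6]{Hal14}}]\label{thm:transl}
Provably in $\ea$, every $\LL$-sentence provable in $\aca$ is provable in $\pa(\T)$.
\end{theorem}

The second is the line-by-line translation that reads a set as a formula $\varphi(z)$ and
membership as $\T(\ulcorner\varphi(\dot z)\urcorner)$.

A \emph{worm} is a finite word of ordinals below $\omega2$, and $\top$ is the empty worm.
We write $AB$ for concatenation, $A^k$ for $k$ copies of $A$, and $|A|$ for the length.
A letter is put in angle brackets when this helps. The set of worms with all letters
$<\Lambda$ is $\W^\Lambda$, and the set of those with all letters $\geq\alpha$ is
$\W_\alpha$.

\begin{definition}[Step-down function]
Put $\top\st k:=\top$, $(0B)\st k:=B$, $(\omega B)\st k:=\la k\ra B$, and
\[
(\la\alpha+1\ra HR)\st k:=(\alpha H)^{k+1}R,
\]
where $H\in\W_{\alpha+1}$ and $R$ is empty or begins with a letter $\leq\alpha$.
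\end{definition}

In a \emph{battle}, if the worm at time $t\geq1$ is $A$, then the worm at time $t+1$ is
$A\st t$. We say that $A$ \emph{dies from time $t$} if the battle which has $A$ at time $t$
reaches $\top$. This is a $\Sigma_1$ property. The principle $\ewd^\Lambda$ states that every
$A\in\W^\Lambda$ dies from time $1$. Applied to $0^{t-1}A$, it shows that $A$ dies from every
time $t$.

\begin{lemma}[$\ea$]\label{lem:basic}
\begin{enumerate}[label=(\roman*)]
\item If $A$ begins with a letter $>\alpha$, and $B$ is empty or begins with $\alpha$, then
$(AB)\st k=A\st k\,B$. Hence, if $B$ is empty or begins with $0$, the battle of any worm $AB$
is the battle of $A$ followed by that of $B$.
\item If $C\in\W_{\alpha+1}$, then $(\la\alpha+1\ra C)\st k=(\alpha C)^{k+1}$. If
$A=\beta C\in\W_{\alpha+1}$ and $A\st k\in\W_\alpha\setminus\W_{\alpha+1}$, then $A\st k$ is a
power of $\alpha C$.
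\item A battle leading from $CB$ to $\top$ passes through $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the copied segment cannot extend into $B$. The first claim of (ii) is the definition.
In the second, either $\beta=\alpha+1$, or $\beta=\omega$ and $k=\alpha$. For (iii), note that
$(\alpha H)^{k+1}R$ ends with $HR$. So every step replaces the first letter by a word and
leaves the other letters alone. \qed
\end{proof}

\section{Large Sets and Bounded Truth}

In this section we turn a terminating battle into a finite set that is closed under
witnesses of existential sentences.

\subsection{Large sets}

We let a worm take its step parameters from a set $X$, with a chosen letter $\alpha$ in the
role of $0$. The sets $X,Y,Z$ of this section are finite nonempty sets of positive integers.

\begin{definition}
Let $x=\min X$ and $A\in\W_\alpha$, where $\alpha$ is infinite or $\alpha\leq x$. The set $X$ is
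\emph{$(\alpha,A)$-large} if one of the following holds:
\begin{itemize}
\item $A=\top$;
\item $A=\alpha B$, and $X\setminus\{x\}$ is nonempty and $(\alpha,B)$-large;
\item $A$ begins with a letter $>\alpha$, and $X$ is $(\alpha,A\st x)$-large.
\end{itemize}
The set $X$ is \emph{sparse} if $2_y\leq y'$ for all $y<y'$ in $X$.
\end{definition}

For example, $X$ is $(\alpha,\la\alpha\ra^k)$-large iff $|X|>k$.

\begin{remark}\label{rem:bound}
Let $N$ bound $X$ and the finite parts of the letters of $A$. The third clause lowers the first
letter, so it applies at most $2N+1$ times in a row. These steps multiply the length by at most
$q:=(N+1)^{2N+1}$, and $N$ remains a bound. Thus largeness is elementary. Likewise, in the
inductions on $|X|$ below, a subset that has lost $i$ elements need only be paired with worms
of length at most $|A|q^i$. They are therefore bounded inductions.
\end{remark}

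The worm principle is used only through the next lemma.

\begin{lemma}[$\ea$]\label{lem:exist}
Assume $\ewd^\Lambda$, where $2\leq\Lambda\leq\omega2$. Then $2_x$ is total, and for all
$A\in\W^\Lambda$ and $x\geq1$ there is a sparse $(0,A)$-large set with least element $x$.
\end{lemma}
\begin{proof}
Started at time $t$, the worm $1$ dies at time $2t+2$. We have $(11)\st t=(01)^{t+1}$ and
$(111)\st t=(011)^{t+1}$. So by Lemma~\ref{lem:basic}(i), $11$ dies later than time $2^t$, and
$111$ dies later than time $2_t$. In particular $2_t$ exists.

Let $\widehat B$ be $B$ with $111$ inserted before each $0$ and at the end. Start a battle with
$\widehat A$ at time $x+1$, and let it reach $\top$ at time $N$. Let $X_z$ be the sparse set of
those numbers $z,2_z,2_{2_z},\ldots$ that are at most $N$. It suffices to prove the following,
by downward induction on $t\leq N$:
\begin{center}
if the worm at time $t$ is $\widehat B$ and $1\leq z<t$, then $X_z$ is $(0,B)$-large.
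\end{center}
This is trivial for $B=\top$. If $B=0C$, then $\widehat B=1110\widehat C$, and the battle reaches
$\widehat C$ later than time $2_t>2_z$. By the induction hypothesis
$X_{2_z}=X_z\setminus\{z\}$ is $(0,C)$-large, as required.

In the remaining cases it is enough to see that the battle reaches $\widehat{B\st z}$ after time
$t$. We use Lemma~\ref{lem:basic}(iii), with $H,R$ as in the definition of the step-down
function.
\begin{enumerate}
\item ($B=\la\alpha+1\ra HR$ with $\alpha\geq1$). Then
$\widehat B\st t=(\alpha H)^{t+1}\widehat R$, which ends with
$(\alpha H)^{z+1}\widehat R=\widehat{B\st z}$.
\item ($B=1HR$). Here $\widehat R=111R'$, with $R'$ empty or beginning with $0$. Then
$\widehat B\st t=(0H111)^{t+1}R'$. As $t>z$, this ends with
$111(0H111)^{z+1}R'=\widehat{B\st z}$.
\item ($B=\omega C$). Then $\widehat B\st t=\la t\ra\widehat C$. Since
$(\la j+1\ra\widehat C)\st k$ always ends with $\la j\ra\widehat C$, the battle passes through
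$\la t-1\ra\widehat C,\ldots,\la z\ra\widehat C=\widehat{B\st z}$. \qed
\end{enumerate}
\end{proof}

The pigeonhole argument comes next. In passing from $\alpha$ to $\alpha+1$, we can arrange
that a given function sends each small argument either below the next element of the set or
beyond the whole set.

\begin{lemma}[$\ea$]\label{lem:thin}
Let $A\in\W_{\alpha+1}$ and let $X$ be $(\alpha,A)$-large, where $\alpha$ is infinite or
$\alpha<\min X$. Let $f$ be a finite partial function. Then there is an $(\alpha+1,A)$-large
$Y\subseteq X$ with $\min Y=\min X$ such that, for all $y<y'$ in $Y$, no value $f(u)$ with $u<y$
lies in $[y',\max Y]$.
\end{lemma}
\begin{proof}
First observe that an $(\alpha,B\alpha C)$-large set $Z$ splits into an $(\alpha,B)$-large set
followed by an $(\alpha,C)$-large set. Indeed, by Lemma~\ref{lem:basic}(i) the recursion for
$B\alpha C$ follows that for $B$ until it arrives at $\alpha C$. Cut $Z$ just after the element
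that is least at that moment.

We use induction on $|X|$. Let $x=\min X$. If $A=\top$, take $Y=\{x\}$. While the first letter
of $A$ exceeds $\alpha+1$, both notions of largeness replace $A$ by $A\st x$ on sets with least
element $x$. So we may assume that $A=\la\alpha+1\ra B$. Then $A\st x=(\alpha B)^{x+1}$, and so
$X\setminus\{x\}$ is $(\alpha,B(\alpha B)^x)$-large. By the observation, it splits into $x+1$
consecutive $(\alpha,B)$-large sets $X_0,\ldots,X_x$.

There are at most $x$ values $f(u)$ with $u<x$, so some interval $[\min X_i,\max X_i]$ contains
none of them. Let $Y'\subseteq X_i$ be given by the induction hypothesis for $B$, and put
$Y:=\{x\}\cup Y'$. This set is $(\alpha+1,A)$-large. The condition on $f$ holds for $y=x$ by the
choice of $i$, and for $y\in Y'$ by the choice of $Y'$. \qed
\end{proof}

\subsection{Bounded truth}

Call a quantifier \emph{bounded} if it occurs as $\exists z\,(z<t\wedge\varphi)$ with $z$ not in
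$t$, or in the dual form. The \emph{rank} of an $\LL(\T)$-formula is defined as follows. Literals
of $\LL$ have rank $0$, and literals with $\T$ have rank $\omega$. Connectives take the maximum,
bounded quantifiers leave the rank unchanged, and unbounded quantifiers add $1$.

\begin{definition}
A \emph{cutoff} is a non-increasing function $b\colon\omega2\to\mathbb N$, coded by its finitely
many steps. We define \emph{$b$-truth} of sentences by the usual clauses, with two changes:
\begin{itemize}
\item an unbounded quantifier at the head of a sentence of rank $\beta$ ranges over the numbers
$\leq b(\beta)$;
\item $\T(t)$ is $b$-true iff the value of $t$ codes a $b$-true $\LL$-sentence.
\end{itemize}
A \emph{witness} of $\exists z\,\varphi(z)$ is a number $m$ such that $\varphi(\overline m)$ is
$b$-true.
\end{definition}

To evaluate an $\LL$-sentence we only need numbers below a tower of exponentials of height
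elementary in $b$ and the sentence. For an $\LL(\T)$-sentence, two such evaluations are nested.
So $\ea^+$ defines $b$-truth, proves its clauses, and allows it in bounded inductions. For
sentences of rank $\leq\alpha$, $b$-truth depends only on the values $b(\beta)$ with
$\beta\leq\alpha$. For rank $0$ it is ordinary truth.

\begin{definition}
The pair $(X,b)$ is \emph{$\alpha$-closed} if $\max X\leq b(\beta)$ for all $\beta$, and the
following holds for all $y<y'$ in $X$: every $b$-true sentence of rank $\leq\alpha$ and code $<y$
that begins with an unbounded $\exists$ has a witness $<y'$.

A pair $(Y,c)$ is an \emph{$\alpha$-refinement} of $(X,b)$ if $Y\subseteq X$, $\min Y=\min X$, and
$c(\beta)=b(\beta)$ for all $\beta\leq\alpha$.
\end{definition}

Note that $\alpha$-closedness passes to subsets of $X$.

\begin{lemma}[$\ea^+$]\label{lem:close}
Let $\alpha\leq\gamma<\omega2$ and $A\in\W_\gamma$, where $\gamma$ is infinite or
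$\gamma\leq\min X$. If $(X,b)$ is $\alpha$-closed and $X$ is $(\alpha,A)$-large, then $(X,b)$ has a
$\gamma$-closed $\alpha$-refinement $(Y,c)$ in which $Y$ is $(\gamma,A)$-large.
\end{lemma}
\begin{proof}
Every case is a finite composition of the following two.
\begin{enumerate}
\item ($\gamma=\alpha+1$). Suppose $u<\max X$ codes a sentence $\exists z\,\varphi(z)$ of rank
$\alpha+1$ with unbounded first quantifier. Let $f(u)$ be its least witness $\leq\max X$, if there
is one. Take $Y$ from Lemma~\ref{lem:thin}. Put $c(\beta):=b(\beta)$ for $\beta\leq\alpha$ and
$c(\beta):=\max Y$ for $\beta>\alpha$.

Truth in ranks $\leq\alpha$ is unchanged. So $(Y,c)$ is $\alpha$-closed, and the sentences $u$ above
keep their witnesses. If such a sentence is $c$-true, then $f(u)\leq\max Y$. If also $u<y<y'$ with
$y,y'\in Y$, the choice of $Y$ gives $f(u)<y'$.

\item ($\alpha<\gamma=\omega$). We use induction on $|X|$, for all $\alpha\leq x:=\min X$ at once.
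If $A=\top$, take $(\{x\},b)$. Otherwise, stepping down with parameter $x$ as in
Lemma~\ref{lem:thin}, we may assume that $A=\omega B$. Then $X$ is $(\alpha,\la x\ra B)$-large and
$\la x\ra B\in\W_x$. Apply the first case $x-\alpha$ times. This gives an $x$-closed
$\alpha$-refinement $(X',b')$ in which $X'$ is $(x,\la x\ra B)$-large.

Now $X'\setminus\{x\}$ is $(x,B)$-large. By the induction hypothesis, $(X'\setminus\{x\},b')$ has an
$\omega$-closed $x$-refinement $(Y',c)$ in which $Y'$ is $(\omega,B)$-large. Then
$Y:=\{x\}\cup Y'$ is $(\omega,A)$-large, and it remains to check $\omega$-closedness of $(Y,c)$ at
$y=x$. A sentence that begins with an unbounded quantifier has successor rank. So if its rank is
$\leq\omega$ and its code is $<x$, its rank is at most $x$. For such sentences the condition is
inherited from $(X',b')$.
\end{enumerate}
New steps of a cutoff only appear at ranks $\leq\max X$ or in $[\omega,\gamma]$, and have values
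$\leq\max X$. Together with Remark~\ref{rem:bound}, this shows that the inductions are bounded. \qed
\end{proof}

\section{Worm Battles below and beyond $\pa$}

We now prove the two theorems of \cite{FJPPW}.

\begin{theorem}\label{thm:is}
For every $n\geq1$, $\ea\vdash\ewd^{n+1}\leftrightarrow\ocon(\is_n)$.
\end{theorem}

\begin{theorem}\label{thm:aca}
The sentences $\ewd^{\omega2}$, $\ocon(\aca)$ and $\ocon(\pa(\T))$ are equivalent over $\ea$.
\end{theorem}

The condition $n\geq1$ is necessary, since $\ea$ proves $\ewd^1$, and we assume it from now on.
By Theorem~\ref{thm:transl}, $\ocon(\pa(\T))$ implies $\ocon(\aca)$. So both theorems follow from
Propositions~\ref{prop:up} and~\ref{prop:down} below.

\subsection{From 1-consistency to the worm principle}\label{sec:up}

\begin{proposition}\label{prop:up}
Let $(U,\Lambda)$ be $(\is_n,n+1)$ or $(\aca,\omega2)$. Then $\ea+\ocon(U)\vdash\ewd^\Lambda$.
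\end{proposition}

We show that $U$ proves the death of each particular worm in $\W^\Lambda$.

\begin{definition}
A property $P$ of worms is \emph{$\alpha$-progressive} if $P(\top)$ holds and, for every
$A=\beta C\in\W_\alpha$,
\[
P(C)\wedge\forall k\,\big(A\st k\in\W_\alpha\to P(A\st k)\big)\ \to\ P(A).
\]
Its \emph{jump} $J_\alpha P$ holds of $A$ if $P(B)\to P(AB)$ for every $B\in\W_\alpha$ that is empty
or begins with $\alpha$.
\end{definition}

Let $P$ be $\alpha$-progressive. The case $\beta=\alpha$ says that $P(C)\to P(\alpha C)$ for
$C\in\W_\alpha$. Also $J_\alpha P(A)\to P(A)$, by taking $B=\top$.

\begin{lemma}[$\ea$ with induction for $P$]\label{lem:jump}
If $P$ is $\alpha$-progressive, then $J_\alpha P$ is $(\alpha+1)$-progressive.
\end{lemma}
\begin{proof}
Clearly $J_\alpha P(\top)$. Let $A=\beta C\in\W_{\alpha+1}$. Assume that $J_\alpha P$ holds of $C$ and
of every $A\st k$ that lies in $\W_{\alpha+1}$. Let $B\in\W_\alpha$ be empty or begin with $\alpha$,
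and assume $P(B)$. Then $P(CB)$. So by Lemma~\ref{lem:basic}(i), to get $P(AB)$ we need
$P(A\st k\,B)$ whenever $A\st k\in\W_\alpha$.

If $A\st k\in\W_{\alpha+1}$, this holds by assumption. Otherwise $A\st k$ is a power of $\alpha C$,
by Lemma~\ref{lem:basic}(ii). But $P$ holds of $B_j:=(\alpha C)^jB$ by induction on $j$, since
$P(B_j)$ gives $P(CB_j)$ and then $P(\alpha CB_j)$. \qed
\end{proof}

Let $D(A)$ be the $\Pi_2$-formula saying that $A$ dies from every time. It is $0$-progressive,
because $A$ dies from time $t$ whenever $A\st t$ dies from time $t+1$.

\begin{lemma}\label{lem:tower}
Let $(U,\Lambda)$ be as in Proposition~\ref{prop:up}. There are formulas $P_\alpha$ for
$\alpha<\Lambda$ such that $U$ proves the following, for all indices below $\Lambda$:
\begin{enumerate}[label=(\roman*)]
\item $P_\alpha$ is $\alpha$-progressive, and $P_0(A)\to D(A)$;
\item $P_{\alpha+1}(A)\to J_\alpha P_\alpha(A)$ for $A\in\W_{\alpha+1}$;
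\item $P_\beta(A)\to P_\alpha(A)$ for $\alpha\leq\beta$ and $A\in\W_\beta$.
\end{enumerate}
The formulas and proofs are elementary in the indices, verifiably in $\ea$.
\end{lemma}
\begin{proof}
When $\beta=\alpha+k$ with $k$ finite, (iii) follows from (i) and (ii).

For $\is_n$, put $P_0:=P_1:=D$ and $P_{j+1}:=J_jP_j$ for $1\leq j<n$. Then (ii) holds by
Lemma~\ref{lem:basic}(i) for $\alpha=0$, and by definition otherwise. To see that $D$ is
$1$-progressive, by Lemma~\ref{lem:basic}(ii) we need only show that, if $D(C)$, then $(0C)^j$ dies
from any given time. This follows from Lemma~\ref{lem:basic}(i) by $\Sigma_1$-induction on $j$.
Finally, $P_j$ is $\Pi_{j+1}$ for $j\geq1$. So $\is_n$ has induction for $P_1,\ldots,P_{n-1}$, and
Lemma~\ref{lem:jump} gives the rest of (i).

For $\aca$, let $P_j(A)$ say that $A$ belongs to every $j$-progressive set, with $j$ a number
variable. Then $P_j$ is $j$-progressive, and $P_0$ implies $D$ because $D$ defines a set. If $Z$ is
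a $j$-progressive set, then $J_jZ$ is a set by arithmetical comprehension, and it is
$(j+1)$-progressive by Lemma~\ref{lem:jump}. So $P_{j+1}(A)$ implies $A\in J_jZ$ for every such $Z$,
which gives (ii). By induction in $\aca$ we get (iii), with the finite indices universally
quantified.

Now put $P_\omega(A):=\forall j\,P_j(A)$, so that $P_\omega$ implies each $P_j$. For worms
beginning with a letter $>\omega$, the condition of $\omega$-progressiveness is inherited from the
$P_j$. For the letter $\omega$, assume $P_\omega(C)$ with $C\in\W_\omega$, and fix $j$. For every
$k\geq j$ we have $P_k(C)$, hence $P_k(\la k\ra C)$, hence $P_j(\la k\ra C)$. As $P_j$ is
$j$-progressive, $P_j(\omega C)$ follows. Thus $P_\omega$ is $\omega$-progressive. For
$\alpha\geq\omega$, put $P_{\alpha+1}:=J_\alpha P_\alpha$ and use Lemma~\ref{lem:jump} with full
induction. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:up}]
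For $\alpha<\Lambda$ and $A\in\W^\Lambda\cap\W_\alpha$, we build a $U$-proof of $P_\alpha(A)$ by
recursion on $|A|$, using Lemma~\ref{lem:tower}. The case $A=\top$ is given by (i). Otherwise let
$\beta$ be the least letter of $A$, and write $A=C\beta B$ with $C\in\W_{\beta+1}$. By recursion we
have $P_\beta(B)$, and so $P_\beta(\beta B)$. If $C\neq\top$, then $\beta+1<\Lambda$, we have
$P_{\beta+1}(C)$ by recursion, and (ii) gives $P_\beta(C\beta B)$. In either case we have
$P_\beta(A)$, and (iii) gives $P_\alpha(A)$.

The recursion makes at most $2|A|+1$ calls, each adding a piece of proof of elementary size. So
$\ea$ verifies that, for every $A\in\W^\Lambda$, $U$ proves $P_0(A)$ and hence that $A$ dies from
time $1$. The latter is a $\Sigma_1$-sentence, so it is true by $\ocon(U)$. \qed
\end{proof}

\subsection{From the worm principle to 1-consistency}

\begin{proposition}\label{prop:down}
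Let $(U,\Lambda)$ be $(\is_n,n+1)$ or $(\pa(\T),\omega2)$. Then
$\ea+\ewd^\Lambda\vdash\ocon(U)$.
\end{proposition}

We write each axiom of $U$, including the equality axioms, as $\forall\vec u\,\theta(\vec u)$, and
call $\theta$ its \emph{matrix}. For induction we take the matrix
\[
\varphi(0)\wedge\forall z{<}u\,\big(\varphi(z)\to\varphi(Sz)\big)\to\varphi(u),
\]
whose universal closure logically implies the usual axiom. In the compositional axioms, syntax is
expressed by bounded formulas, with computations of the values of terms among the $\vec u$. So the
only unbounded quantifier in their matrices is the one in front of $\T$ in \eqref{eq:Q}. Every
matrix has rank $<\Lambda$.

\begin{proof}
We reason in $\ea+\ewd^\Lambda$, which contains $\ea^+$ by Lemma~\ref{lem:exist}. Suppose that $U$
proves a $\Sigma_1$-sentence $\sigma$. By Theorem~\ref{thm:cut} there is a cut-free derivation $p$,
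say of height $h$, of a sequent consisting of $\sigma$ and finitely many negated axioms
$\exists\vec u\,\neg\theta$. Let $\gamma<\Lambda$ bound the ranks of $\sigma$ and of these matrices
$\theta$. Take $y_0>p$, with $y_0\geq\gamma$ if $\gamma$ is finite. Since substitution is
elementary, we may also require the following for all $y\geq y_0$: putting numerals for numbers
$<y$ into a formula of $p$, or into its negation, gives a code $<2_y$.

Let $A:=\la\gamma\ra^{2h+1}$. Lemma~\ref{lem:exist} gives a sparse $(0,A)$-large set $X$ with least
element $y_0$. With the constant cutoff $\max X$, it is vacuously $0$-closed. Lemma~\ref{lem:close}
then gives a $\gamma$-closed pair $(Y,b)$, where $Y\subseteq X$ has elements
$y_0<y_1<\dots<y_{2h+1}$. Until the last line, ``true'' and ``false'' refer to $b$-truth. For
$j\leq2h$ we have:
\begin{itemize}
\item[$(*)$] A closed term with code $<y_j$ has value $<y_{j+1}$. A true existential sentence of rank
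$\leq\gamma$ and code $<y_j$ has a witness $<y_{j+1}$.
\end{itemize}
The first part holds because $Y$ is sparse and a closed term with $l$ symbols has value $<2_l$. The
second follows from the first if the quantifier is bounded, and from $\gamma$-closedness if not.

\medskip
\noindent{\bf Claim:} Each of our matrices $\theta(\vec u)$ is true for all values $\vec u<y_{2h}$.

For induction, this is bounded induction on the $b$-truth of $\varphi(\overline m)$. The other
matrices except \eqref{eq:Q} are true by the clauses for $b$-truth. If \eqref{eq:Q} occurs, then
$\gamma>\omega$. Let $u<y_{2h}$ code an $\LL$-sentence $\exists z\,\varphi(z)$. If this sentence is
true, then by $(*)$ it has a witness $<y_{2h+1}\leq b(\omega+1)$, and so
$\exists z\,\T(\ulcorner\varphi(\dot z)\urcorner)$ is true. Conversely, if the latter is true, then
$\exists z\,\varphi(z)$ has a witness $\leq b(\omega+1)$. It is then true, since $b$ is
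non-increasing. This proves the claim.
\medskip

Suppose that $\sigma$ is false. Call a formula a \emph{remnant} if it arises from one of our negated
axioms $\exists\vec u\,\neg\theta$ by instantiating a proper, possibly empty, initial part of the
block $\exists\vec u$ with terms. We climb a branch of $p$ from the root. At depth $i$ we keep an
assignment of numbers $<y_{2i}$ to the free variables of $p$, under which
\begin{center}
every formula of the current sequent is a remnant, or is false and has rank $\leq\gamma$.
\end{center}
At the root we assign $0$ to all variables, and the condition holds (by the claim, if some block
$\vec u$ is empty). At depth $i<h$, the assignment turns the formulas of $p$ and their negations into
sentences with codes $<y_{2i+1}$. By $(*)$, the closed terms of these sentences have values
$<y_{2i+2}\leq y_{2h}$. Consider the rule that yields the current sequent. Remnants begin with
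$\exists$, so in the first two cases the principal formula is false.
\begin{enumerate}
\item ($\vee$, $\wedge$). Both disjuncts of a false disjunction are false, and a false conjunction
has a false conjunct. Move to the corresponding premise.
\item ($\forall$). The negation of the principal formula is a true existential sentence, so by $(*)$
it has a witness $<y_{2i+2}$. Assign this to the eigenvariable. The minor formula is then false, and
the other formulas are unaffected.
\item ($\exists$). Let $\exists z\,\varphi(z)$ be inferred from $\varphi(t)$. If
$\exists z\,\varphi(z)$ is a remnant, then $\varphi(t)$ is a remnant or an instance of some
$\neg\theta$, which is false by the claim. Otherwise $\exists z\,\varphi(z)$ is false. Then so is
$\varphi(t)$, because the value of $t$ is below every value of $b$.
\end{enumerate}
By bounded induction on $i$, we reach an initial sequent that satisfies the condition. It contains a
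literal and its negation, both false, which is impossible. Hence $\sigma$ is $b$-true, and a $b$-true
$\Sigma_1$-sentence is true in the ordinary sense. \qed
\end{proof}

This completes the proof of Theorems~\ref{thm:is} and~\ref{thm:aca}.

\section{Concluding remarks}

The proof shows why the alphabet of the worms matches the theory so exactly: the letters below
$\Lambda$ are the ranks of the formulas for which the theory has induction. The proofs of both
propositions apply unchanged to $(U,\Lambda)=(\pa,\omega)$, with the formulas $P_j$ used for $\is_n$.
So they also yield Beklemishev's theorem that $\ewd^\omega$ is equivalent to $\ocon(\pa)$.

The soundness of transfinite $\glp$ and the comparison of Hardy hierarchies in \cite{FJPPW} have
their own interest. We have not reproved them, as the two equivalences do not depend on them.

\end{document}
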